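\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\KK}{\mathsf{K}}

\begin{document}
\title{Multi-point Codes from Towers of Generalized Hermitian Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Hermitian curves give the second fields in the towers of Bassa, Beelen, Garcia and Stichtenoth. Hu and Zhao found bases of multi-point Riemann-Roch spaces on the curve over $\F_{q^3}$. We construct such bases along all of these towers. For the tower containing the curve of Hu and Zhao, and whenever one of the two parameters of the tower is $1$, we give closed formulas at every level for divisors beyond a threshold of about four times the genus $g$. For arbitrary parameters, and with the threshold lowered to $(2+\varepsilon)g$, the formulas also involve finitely many functions on one fixed curve, which do not depend on the level. On a quotient tower we obtain an exact dimension formula, which in the first case covers special divisors as well. The resulting codes attain the asymptotic bound given by the towers.
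\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} algebraic geometric code $C(F,D,G)$ is obtained by evaluating the Riemann-Roch space $\LL(G)$ of a function field $F$ at the distinct rational places whose sum is $D$. Its parameters are controlled by $\deg G$ and the genus; we refer to \cite{St} for the standard facts. To write down a generator matrix one needs a basis of $\LL(G)$.

For the Hermitian curve, bases are known for large classes of multi-point divisors \cite{MMP}. Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS} generalized this curve as follows. Let $q$ be a power of a prime $p$, let $j,k$ be coprime positive integers, and put $n=j+k$, $K=\F_{q^n}$ and $\Tr_i(X)=X+X^q+\dots+X^{q^{i-1}}$. Their curve is
\begin{equation}\label{eq:curve}
\Tr_j\left(y/x^{q^k}\right)+\Tr_k\left(y^{q^j}/x\right)=1,
\end{equation}
and their tower consists of the fields $F_m=K(x_1,\dots,x_m)$ in which each pair $(x_i,x_{i+1})$ satisfies (\ref{eq:curve}).

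C.~Hu and C.-A.~Zhao \cite{HZ} found a monomial basis of the spaces $\LL(rQ+sP+tV)$ on $F_2$ for $(j,k)=(1,2)$, and remarked that their method applies whenever $j=1$. Hu \cite{Hu} treated $F_2$ for $j=k+1$, and S.~Yang and Hu \cite{YH} studied the third field of a tower over $\F_{q^2}$. Asymptotically good codes need all levels of a tower. There are algorithms for general function fields \cite{Hess} and for particular towers over $\F_{q^2}$ \cite{Shum,NOQ,Fast}. We know of no earlier formulas for bases on $F_m$ when $n\geqslant3$ and $m\geqslant3$.

The subject of this paper is the whole tower. The substitution $x_i\mapsto1/x_{m+1-i}$ exchanges $j$ and $k$, so we may and do assume $p\nmid k$. The curve of \cite{HZ} is then covered by the case $(j,k)=(2,1)$. Put
\[
d=n-1,\qquad N=q^n-1,\qquad n_m=q^{d(m-1)},\qquad \delta=\frac1{q^j-1}+\frac1{q^k-1}.
\]
Let $x=x_1$, $z=x^N$, $R_i=x_{i+1}/x_i^{q^k}$ and $E_m=K(z,R_1,\dots,R_{m-1})$. The extension $F_m=E_m(x)$ of $E_m$ is cyclic of degree $N$ (see Corollary \ref{cor:arith}). A divisor of $F_m$ is called \emph{invariant} if the Galois group fixes it; the divisors in \cite{HZ,Hu} are invariant. On any curve covering the $z$-line we use the following divisors:
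\begin{enumerate}
\item $D$, the zero divisor of $z-1$;
\item $B$, the \emph{boundary}, which is the sum of the zeros and poles of $z$, each taken once;
\item $\Delta_{a,b}:=\frac{a}{q^k-1}\Div_0(z)+\frac{b}{q^j-1}\Div_\infty(z)$ for $a,b\in\mathbb Z$, which has rational coefficients;
\item $G_{a,b}:=\lceil\Delta_{a,b}\rceil-B$.
\end{enumerate}

Our main result, Theorem \ref{thm:main}, gives a basis of $\LL(G)$ for every invariant divisor $G$ of $F_m$ supported on $B$ with $G\geqslant\alpha\Div_0(x)+\beta\Div_\infty(x)$, in two situations.
\begin{itemize}
\item If $k=1$ and $\alpha+\beta\geqslant2N\delta$, the basis is in closed form. It is built from finite sums over torsion points of a Drinfeld module and iterates of the Cartier operator.
\item If $j,k$ are arbitrary and $\alpha+\beta\geqslant(1+\varepsilon)N\delta$, the formulas hold from a fixed level on. They contain finitely many initial functions, which depend neither on $m$ nor on $G$.
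\end{itemize}
Here $\alpha+\beta=N\delta$ corresponds asymptotically to degree $2g(F_m)$. On $E_m$ with $k=1$ we give closed formulas for all $G_{a,b}$, whatever their degree (Proposition \ref{prop:closed}). On the curve $F_2$ we treat all $j,k$ and all invariant divisors supported on $B$ (Proposition \ref{prop:curve}), which includes the spaces of \cite{HZ,Hu}.

Two things are left open. We do not treat divisors of small degree on $F_m$ for $m\geqslant3$. Also, the initial functions in the second situation come from linear algebra on a fixed curve, and we have no closed form for them.

Several ideas are taken from earlier work. The decomposition (\ref{eq:kummer}) is due to H.~Maharaj \cite{Ma}. The link with Drinfeld modules comes from \cite{BBGS,CCH}. The monomials in Proposition \ref{prop:closed} are adapted from R.~Pink and S.~Schieder \cite{PS}. The use of reciprocals of torsion points as free generators under a $p$-group follows Pink's work on Drinfeld cusp forms \cite{Pink}. Section IV relies on a theorem of B.~K\"ock \cite{Ko}. Our use of the Cartier operator is akin to the use of Frobenius powers in \cite{LP}.

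Section II contains the arithmetic of the tower. Bases on $E_m$ are constructed in Section III for $k=1$ and in Section IV in general. Section V passes to $F_m$, and Section VI describes the codes.

\section{The arithmetic properties of the tower}

With $z_i=x_i^N$, the equations of the tower become
\begin{equation}\label{eq:rec}
\mu_{z_i}(R_i)=1,\qquad z_{i+1}=z_i^{q^k}R_i^N,\qquad\text{where }\mu_z(Y):=\Tr_j(Y)+\Tr_k(zY^{q^j}).
\end{equation}
If $G$ is an invariant divisor of $F_m$, then $\LL(G)$ is the sum of its eigenspaces under the Galois group of $F_m/E_m$. Hence
\begin{equation}\label{eq:kummer}
\LL(G)=\bigoplus_{c=0}^{N-1}x^c\LL(G_c),
\end{equation}
where $G_c$ is the largest divisor of $E_m$ whose conorm is at most $G+c\Div(x)$.

This already settles the case $m=2$. Choose integers with $a_0j+b_0k=1$. As in \cite{BBGS}, the functions $R=y/x^{q^k}$ and $S=y^{q^j}/x$ can be written as $R=\Tr_k(u)+a_0$ and $S=b_0-\Tr_j(u)$, and $E_2=K(u)$. The polynomials $R,S$ are separable and coprime, and $x^N=S/R^{q^j}$. So each monic irreducible factor $\pi$ of $S$ or of $R$ has a single zero in $F_2$, denoted by $P_\pi$ or $Q_\pi$ respectively. Let $V$ be the sum of the poles of $u$ in $F_2$.

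\begin{prop}\label{prop:curve}
Let $G=\sum s_\pi P_\pi+\sum r_\pi Q_\pi+tV$. For $0\leqslant c<N$ put $e_\pi(c)=\lfloor(s_\pi+c)/N\rfloor$ if $\pi\mid S$, and $e_\pi(c)=\lfloor(r_\pi-q^jc)/N\rfloor$ if $\pi\mid R$. A basis of $\LL(G)$ is given by
\[
x^cu^i\prod_\pi\pi^{-e_\pi(c)},\qquad 0\leqslant c<N,\quad 0\leqslant i\leqslant\sum_\pi e_\pi(c)\deg\pi+\left\lfloor\frac{(q-1)t+(q^{d}-q^{j-1})c}{N}\right\rfloor .
\]
\end{prop}
\begin{proof}
The places $P_\pi$ and $Q_\pi$ have ramification index $N$ over $K(u)$, and $x$ has valuations $1$ and $-q^j$ there. At $u=\infty$ the valuation of $z$ is $q^d-q^{j-1}$, whose greatest common divisor with $N$ is $q-1$. So the places in $V$ have index $N/(q-1)$, and $x$ has valuation $(q^d-q^{j-1})/(q-1)$ there. The floors in the statement are therefore the coefficients of $G_c$, and (\ref{eq:kummer}) applies.
\end{proof}

For higher levels we describe $E_m$ by torsion points. Let $\tau(X)=X^q$, and write composition of additive polynomials as a product. Put
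\[
\phi=\phi_z=z\tau^n+(1-z)\tau^j,\qquad T=\phi-1,\qquad\lambda=\tau^k-1,\qquad\phi'=z^{q^k}\tau^n+(1-z)\tau^j .
\]
Expanding both sides gives
\begin{equation}\label{eq:ident}
\lambda\phi=\phi'\lambda,\qquad\Tr_kT=\mu_z\lambda,\qquad(\tau-1)\mu_z=\phi'-1 .
\end{equation}
The kernel $W=W_m$ of $T^m$ in $K(z)^{\rm sep}$ is free of rank $n$ over $A=\F_q[T]/(T^m)$, and $1\in W_1$. A \emph{line} of level $m$ is a free submodule of $W_m$ of rank one which contains $1$. There are $n_m$ lines.

\begin{prop}\label{prop:lines}
There is a Galois equivariant bijection from the lines of level $m$ to the solutions $(R_1,\dots,R_{m-1})$ of (\ref{eq:rec}). Passing from $\ell$ to $T\ell$ deletes the last coordinate.
\end{prop}
\begin{proof}
Let $m\geqslant2$. Choose $v\in\ell$ with $Tv=1/k$. It is unique modulo $\F_q$, so $R_1:=\lambda(v)$ depends only on $\ell$. By (\ref{eq:ident}), $\mu_z(R_1)=1$ and $\phi'(R_1)=R_1$, whence $R_1^{-1}\phi'R_1=\phi_{z_2}$. On $\ker\lambda=\F_{q^k}$ the map $\phi$ is $\tau^j$, which has order prime to $p$. Thus $W\cap\ker\lambda=\F_q\subseteq\ell$. It follows that $R_1^{-1}\lambda(\ell)$ is a line of level $m-1$ for $\phi_{z_2}$, and that this line and $R_1$ determine $\ell$. Induction gives an equivariant injection into the set of solutions, which also has $n_m$ elements.
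\end{proof}

We have $\phi(cv)=c^{q^j}\phi(v)$ for $c\in\F_{q^k}$. So $\widetilde T:=\phi^k-1$ is $\F_{q^k}$-linear. On $W$ it equals $\varsigma T$, where $\varsigma=1+\phi+\dots+\phi^{k-1}\in A^*$. By Galois descent for the semilinear map $\phi$, an $\F_q$-basis of $W_1$ is independent over $\F_{q^k}$. Hence $\F_{q^k}\otimes W\to\widetilde W:=\ker\widetilde T^m$ is injective on the kernel of $\widetilde T$. It is therefore injective, and by counting bijective. The nonzero elements of $\widetilde W$ and their inverses are integral over $K[z,z^{-1}]$, and $K(z,W)$ is unramified outside the boundary.

Let $\KK$ be the completion of $\overline K(z)$ at $z=0$ or at $z=\infty$, and embed $K(z)^{\rm sep}$ in $\KK^{\rm sep}$. At $z=0$, put $\varrho=1$ and let $\KK'$ be the tame extension of degree $q^k-1$. At $z=\infty$, choose $\varrho$ with $\varrho^{q^j-1}=-z$ and put $\KK'=\KK(\varrho)$. Call $v\in\widetilde W$ \emph{small} if $|\varrho v|\leqslant1$, and \emph{large} otherwise.

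\begin{prop}\label{prop:local}
\begin{enumerate}
\item The small vectors lie in $\KK(\varrho)$ and are distinguished by the residues of $\varrho v$. In particular $|\varrho v|\geqslant1$ for all $v\neq0$. The small vectors of $W$ form a free $A$-module $W^0$ of rank $j$, and those of $\widetilde W$ form $\widetilde W^0=\F_{q^k}W^0$.
\item The large vectors of least absolute value form a set $\F_{q^k}^*w+\widetilde W^0$. The vectors $\phi^l(w)$, $0\leqslant l<km$, are an $\F_{q^k}$-basis of $\widetilde W/\widetilde W^0$.
\item The field $\KK(W)$ contains $\KK'$, and its Galois group over $\KK'$ is
\[
I=\{1+\chi:\ \chi\in\Hom_A(W/W^0,W^0),\ \chi(1)=0\}.
\]
The element $1/(\varrho w)$ is prime in $\KK(W)$, and the second ramification group of $\KK(W)/\KK$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\varphi=\varrho\phi\varrho^{-1}=\eta\tau^n+\upsilon\tau^j$. Here $\upsilon$ has residue $1$, and $\eta$ equals $z$ or $-\varrho^{q^j-q^n}$ respectively, so $|\eta|<1$. The polynomials $(\varphi-1)^m$ and $(\varphi^k-1)^m$ reduce to the separable polynomials $(\tau^j-1)^m$ and $(\tau^{jk}-1)^m$. Hensel's lemma gives 1).

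Let $\kappa=|\eta|^{-1/((q^k-1)q^{jkm})}$. The term $\upsilon X^{q^j}$ dominates $\varphi(X)$ when $|X|<\kappa^{q^{j(km-1)}}$, and the two terms have the same size at equality. So for $1<|X|<\kappa$ the polynomial $(\varphi^k-1)^m$ has one dominant term, of degree $q^{jkm}$. For $|X|=\kappa$ its dominant terms have degrees $q^{jkm}$ and $q^{jkm+k}$. By the Newton polygon, the least large vectors satisfy $|\varrho w|=\kappa$ and number $(q^k-1)q^{jkm}$. The values $|\varrho\phi^l(w)|=\kappa^{q^{jl}}$, $l<km$, are distinct and exceed $1$. This proves 2).

The field $\KK'$ contains $\eta_1=\eta^{1/(q^k-1)}$. An automorphism of $\KK'(W)/\KK'$ fixes $\widetilde W^0$ and sends $w$ to some $cw$ modulo $\widetilde W^0$. It fixes the residue of the unit $\eta_1(\varrho w)^{q^{jkm}}$, so $c=1$. By 2) it belongs to $I$.

At $z=0$ the vector $1$ is small, $|I|=q^{jkm}$, and $\eta_1$ has valuation $1$ in $\KK'$. At $z=\infty$ the vector $1$ is large, $|I|=q^{jkm-j}$, and $\eta_1$ has valuation $q^j$. In both cases $(\varrho w)^{-|I|}$ has the absolute value of a prime element of $\KK'$. Hence the group is all of $I$, and $1/(\varrho w)$ is prime in $\KK'(W)$. The value of $w$, respectively of a nonzero small vector, shows that $[\KK':\KK]$ divides the ramification index of $\KK(W)$. So $\KK'\subseteq\KK(W)$. Finally, a nontrivial element of $I$ adds a unit to $\varrho w$, and thus changes $1/(\varrho w)$ by an element of valuation exactly $2$.
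\end{proof}

By Hilbert's different formula, in $\KK(W)$ we have
\begin{equation}\label{eq:dz}
v(dz/z)=|I|-2,\qquad v(\Delta_{1,1})=|I| .
\end{equation}

\begin{cor}\label{cor:arith}
\begin{enumerate}
\item $[E_m\overline K:\overline K(z)]=n_m$, and hence $[F_m:E_m]=N$.
\item On $E_m$ we have $\deg B=o(n_m)$ as $m\to\infty$.
\item On $E_m$ we have $\Div(dz/z)=G_{a,b}+G_{1-a,1-b}$ for all $a,b$.
\end{enumerate}
\end{cor}
\begin{proof}
1) Suppose that the geometric Galois group is transitive on the lines of level $m-1$. Consider the orbits of the stabilizer of such a line on the $q^d$ lines above it. Their sizes do not depend on the chosen line. At $z=\infty$, the elements $1+\chi$ with $\chi\in T^{m-1}\Hom_A(W/W^0,W^0)$ fix $W_{m-1}$ and have orbits of size $q^j$ on lines. So all sizes are multiples of $q^j$.

At $z=0$, choose the line $ATv$ with $v$ small. The lines above it are $A(v+v')$ with $v'\in W_1/\F_q$. The $q^n-q^j$ large vectors of $W_1$ have absolute value $|z|^{-1/(q^n-q^j)}$, so they are conjugate over $\KK$. Thus one orbit misses at most $q^{j-1}$ lines, and therefore none. Since $n_m$ is prime to $N$, the polynomial $X^N-z$ stays irreducible over $E_m\overline K$.

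2) It suffices to bound the number of $I$-orbits on lines. At $z=\infty$ each has $q^{j(m-1)}$ elements. At $z=0$, let $\ell=Av$ and $|\ell\cap W^0|=q^t$. Then $\chi(v)$ runs through $T^tW^0$, so the orbit of $\ell$ has at least $q^{j(m-t)-t}\geqslant q^{m-2t}$ elements. The proportion of lines with $t\geqslant t_0$ is $q^{-k(t_0-1)}$. Take $t_0=\lceil m/3\rceil$.

3) At a boundary place $P$, let $\KK(W)$ have tame index $e_0$ and wild index $e_1$ over the completion of $E_m\overline K$. Put $o=v_P(dz/z)+1$. The different exponent is $e_0e_1+e_1-2$, so (\ref{eq:dz}) gives $|I|=e_0e_1o+e_1$. Hence $v_P(\Delta_{1,1})=o+1/e_0$. Now use $\lceil a/e_0\rceil+\lceil(1-a)/e_0\rceil=1$, and the same identity for $b$.
\end{proof}

Thus $2g-2+\deg B$ equals $\deg G_{1,1}$ on $E_m$. On $F_m$ it is $N$ times as large, because $F_m/E_m$ is tame and ramified only on the boundary. Consequently
\begin{equation}\label{eq:genus}
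2g(E_m)-2<\delta n_m,\qquad 2g(F_m)-2<N\delta n_m,
\end{equation}
and both differences are $o(n_m)$.

\section{Explicit bases on the quotient tower}

By a \emph{function} on a finite Galois set we mean an equivariant map from it to $K(z)^{\rm sep}$. These are the rational functions on a smooth projective curve, which may be disconnected. By Proposition \ref{prop:lines} and Corollary \ref{cor:arith}, $E_m$ is the field of functions on lines.

A \emph{frame} is an $A$-basis $\bv=(v_0,\dots,v_d)$ of $W_m$ with $T^{m-1}v_0=1$. Let $Y_m$ be the curve of frames. By (\ref{eq:ident}), the elements $y_l=\lambda T^{m-1}v_l$ form a basis $\by=(y_1,\dots,y_d)$ of $\ker\mu_z$. For $1\leqslant i\leqslant m$ put
\[
H_i=\{g\in\GL_n(A):\ g_{00}\equiv1 \bmod T,\quad g_{l0}\equiv0\bmod T^i\text{ for }l\geqslant1\}.
\]
The group $H_1$ acts simply transitively on frames from the right, and on functions by $(gF)(\bv)=F(\bv g)$. We have $H_i=H_i^+\ltimes\Gamma$ with $H_i^+$ normal. Here $\Gamma=\GL_d(\F_q)$ acts on $v_1,\dots,v_d$, and the subgroup $H_i^+$ fixing $\by$ is a $p$-group. The invariants of $H_i$ form $E_i$.

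Let $\Gamma_r\subseteq\Gamma$ be the subgroup fixing the first $r$ basis vectors. Let $Z_{i,r}$ be the curve of tuples consisting of a line of level $i$ and $r$ independent roots $y_1,\dots,y_r$ of $\mu_z$. Then $Z_{i,r}=Y_m/H_i^+\Gamma_r$, and this curve does not depend on $m$.

\begin{defn}
We call $\Delta$ \textbf{admissible} of level $i$ if it is a divisor of $E_i$ supported on $B$, or if $i=1$ and $\Delta=\Delta_{a,b}$. On a curve $X$ covering $E_i$ we pull $\Delta$ back and put
\[
G_\Delta=\lceil\Delta\rceil-B,\qquad M(X,\Delta)=\LL(G_\Delta).
\]
A \textbf{lifting} is a $\Gamma$-equivariant $K$-linear map $\Lambda:M(Z_{i,d},\Delta)\to M(Y_m,\Delta)$ such that $\sum_{g\in H_i^+}g\Lambda$ is a nonzero constant multiple of the identity.
\end{defn}

So $M(X,\Delta)$ consists of the functions which are regular outside $B$ and satisfy $v_P(F)>-v_P(\Delta)$ on $B$. This condition does not change when $F$ is viewed on a cover of $X$.

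For each $\F_q$-subspace $\Xi\subseteq T^iA$ of dimension $r\leqslant d$, fix a basis $\xi_1,\dots,\xi_r$. Given a lifting and $f\in M(Z_{i,r},\Delta)$, define a function on lines by
\begin{equation}\label{eq:Phi}
\Phi_{\Xi,f}(\ell)=\sum_{\substack{\bv\bmod\Gamma_r\\ v_0+\xi_1v_1+\dots+\xi_rv_r\in\ell}}(\Lambda f)(\bv).
\end{equation}

\begin{prop}\label{prop:basis}
Let $\Lambda$ be a lifting. As $\Xi$ varies and $f$ runs through a basis of $M(Z_{i,r},\Delta)$, the functions $\Phi_{\Xi,f}$ form a basis of $M(E_m,\Delta)$. In terms of Gaussian binomial coefficients,
\begin{equation}\label{eq:dim}
\dim M(E_m,\Delta)=\sum_{r=0}^{d}\binom{m-i}{r}_q\dim M(Z_{i,r},\Delta).
\end{equation}
\end{prop}
\begin{proof}
Write $M=M(Y_m,\Delta)$ and $M_0=M(Z_{i,d},\Delta)=M^{H_i^+}$. Consider the map $K[H_i^+]\otimes M_0\to M$ given by $g\otimes f\mapsto g\Lambda f$. Since $H_i^+$ is a $p$-group, a nonzero kernel would contain a nonzero invariant $(\sum g)\otimes f$. The image of this element is a nonzero multiple of $f$, so the map is injective. Every module $M$ of a $p$-group $H$ in characteristic $p$ satisfies $\dim M\leqslant|H|\dim M^H$. Hence the map is bijective, and $M$ is induced to $H_i$ from the $\Gamma$-module $\Lambda M_0$.

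Now take the invariants of $H_m$. The cosets in $H_i/H_m$ correspond to the columns $(1,\xi)$ with $\xi\in(T^iA)^d$. The $\Gamma$-orbit of $\xi$ is determined by the span $\Xi$ of its entries. It contains $(\xi_1,\dots,\xi_r,0,\dots,0)$, whose stabilizer is $\Gamma_r$. By Mackey's decomposition, $M^{H_m}$ is a direct sum of one copy of $M_0^{\Gamma_r}=M(Z_{i,r},\Delta)$ for each $\Xi$. That copy is embedded by summing over cosets of the stabilizer, which is the sum (\ref{eq:Phi}).
\end{proof}

To construct liftings, fix an $\F_q$-basis $c_0=1,c_1,\dots,c_{k-1}$ of $\F_{q^k}$. For any $A$-basis $\bv$ of $W_m$ put
\[
\theta_m(\bv)=\Bigl(\sum_{l<k}c_l\cdot\varsigma^{-m}v_l\Bigr)^{-1}\frac1{v_kv_{k+1}\cdots v_d}.
\]
For $k=1$ this is $1/(v_0\cdots v_d)$. If $L$ is a separable additive polynomial, logarithmic differentiation gives
\begin{equation}\label{eq:log}
\sum_{L(u)=0}\frac1{X+u}=\frac{L'(0)}{L(X)} .
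\end{equation}

\begin{lem}\label{lem:theta}
\begin{enumerate}
\item At $z=0$ and at $z=\infty$ we have $|\theta_m(\bv)|<|\varrho|^{j+1}$. For a suitable basis $\bv$, the element $\varrho^{-j-1}\theta_m(\bv)$ is prime in $\KK(W)$.
\item The sum of $\theta_m(\bv)$ over all $\bv$ with $T^{m-i}\bv$ equal to a given basis $\overline\bv$ of $W_i$ is $\pm\theta_i(\overline\bv)$. The sign does not depend on $\overline\bv$.
\end{enumerate}
\end{lem}
\begin{proof}
The $j+1$ vectors in the denominator cannot all be small, since then every $v_l$ would lie in $W^0$. Write $w=\sum c_lw_l'$ with $w_l'\in W$. By Proposition \ref{prop:local}, the $w_l'$ generate the free module $W/W^0$ of rank $k$. Take $v_l=\varsigma^mw_l'$ for $l<k$, and complete with a basis of $W^0$. This proves 1). In 2) the sum is a product of sums (\ref{eq:log}), with $L=\widetilde T^{m-i}$ for the first factor and $L=T^{m-i}$ for the others.
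\end{proof}

For the rest of this section let $k=1$. Then $j=d$ and $\mu_z=1+\tau+\dots+\tau^{d-1}+z\tau^d$. For independent roots $\by=(y_1,\dots,y_r)$ of $\mu_z$ put
\[
f_l=\sum_{y\in\langle y_1,\dots,y_{l-1}\rangle}\frac1{y_l+y},\qquad\omega=\frac1{y_1\cdots y_r},\qquad\Pi=f_1\cdots f_r,\qquad J_r=\prod_{l=1}^rf_l^{\,q^{d-l}} .
\]
Let $U_r\subseteq\GL_r(\F_q)$ be the upper unitriangular group. Multiplication by $z$ shifts $(a,b)$ by $(1-q,q^d-1)$, so it suffices to consider $1\leqslant a\leqslant q-1$.

\begin{prop}\label{prop:closed}
Let $k=1$, $1\leqslant a\leqslant q-1$ and $b\in\mathbb Z$.
\begin{enumerate}
\item The functions $z^sJ_r^{-a}f_1^{\nu_1}\cdots f_r^{\nu_r}\,\omega(\by u)$, with $u\in U_r$ and $(s,\nu)\in\Omega_{r,a,b}$, form a basis of $M(Z_{1,r},\Delta_{a,b})$, where
\[
\Omega_{r,a,b}:=\Bigl\{(s,\nu):\ s\geqslant0,\ \ 0\leqslant\nu_l\leqslant q^{d-l+1}-2,\ \ (q^d-1)s+\sum_{l=1}^r(\nu_l+1)<b+a\,\frac{q^d-q^{d-r}}{q-1}\Bigr\}.
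\]
\item For every $m$, a lifting is given by
\begin{equation}\label{eq:lift1}
(\Lambda f)(\bv)=\sum_{\gamma\in\Gamma}\ \sum_{u\in U_d}\frac{\theta_m(\bv\gamma)\,\omega(\by\gamma u)}{\Pi(\by\gamma)^2}\,f(\by\gamma u\gamma^{-1}).
\end{equation}
\end{enumerate}
Hence (\ref{eq:Phi}) is a closed formula for a basis of $\LL(G_{a,b})$ on $E_m$, and
\[
\dim\LL(G_{a,b})=\sum_{r=0}^d\binom{m-1}{r}_q\,q^{r(r-1)/2}\,\#\Omega_{r,a,b}.
\]
\end{prop}

The proof needs two lemmas. In them and in the proof we may extend the constants to $\overline K$. Let $L_l$ be the additive polynomial with kernel $\langle y_1,\dots,y_l\rangle$ and linear coefficient $1$. By (\ref{eq:log}), $f_l=1/L_{l-1}(y_l)$ and $L_l=(1-f_l^{q-1}\tau)L_{l-1}$. Write $\mu_z=\mu^{(l)}L_l$, and let $b_l$ be the leading coefficient of $\mu^{(l)}$. Then
\begin{equation}\label{eq:lead}
b_{l-1}=-b_lf_l^{(q-1)q^{d-l}},\qquad z=\pm b_rJ_r^{q-1}.
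\end{equation}
The values $f_1,\dots,f_r$ determine $\by$ modulo $U_r$. Given $f_1,\dots,f_{l-1}$, the possible values of $f_l$ are the roots of $p_l(X)=X^{q^{d-l+1}}\mu^{(l-1)}(1/X)$. This polynomial is monic of degree $q^{d-l+1}-1$ and has constant term $b_{l-1}$.

\begin{lem}\label{lem:flag}
The ring $O_r$ of functions on $Z_{1,r}/U_r$ which are integral over $K[z]$ has the $K[z]$-basis $\prod f_l^{\nu_l}$, $0\leqslant\nu_l\leqslant q^{d-l+1}-2$. At each zero of $z$ on this curve exactly one of $f_1,\dots,f_r,b_r$ vanishes, and it vanishes to order one.
\end{lem}
\begin{proof}
The reciprocals of the nonzero roots of $\mu_z$ are integral over $K[z]$, and hence so are the $f_l$. We use induction on $r$, starting from $b_0=z$. At a place of $O_{r-1}$ where $b_{r-1}$ is a unit, $p_r$ has a separable reduction with nonzero roots. The extension is unramified there, and $f_r,b_r$ are units.

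At a place where $b_{r-1}$ vanishes, $L_{r-1}$ keeps its degree on reduction, while $\mu_z$ drops to degree $q^{d-1}$. So $p_r$ reduces to $X^{(q-1)q^{d-r}}$ times a separable polynomial with nonzero roots. Locally $p_r$ is thus the product of an Eisenstein polynomial and an unramified one, with coprime reductions. By (\ref{eq:lead}), $f_r$ is prime and $b_r$ is a unit for the first factor, and the reverse holds for the second. In all cases $O_{r-1}[X]/(p_r)$ is integrally closed.
\end{proof}

\begin{lem}\label{lem:orth}
The matrix $\bigl(\omega(\by u'u)/\Pi\bigr)_{u',u\in U_r}$ is orthogonal. So each function $f$ on $Z_{1,r}$ has a unique expansion with $U_r$-invariant coefficients, namely
\begin{equation}\label{eq:exp}
f(\by)=\sum_{u}\widehat f_u(\by)\,\omega(\by u),\qquad\widehat f_u(\by)=\Pi^{-2}\sum_{u'}f(\by u')\,\omega(\by u'u).
\end{equation}
\end{lem}
\begin{proof}
We must show that $\sum_{u'}\omega(\by u')\omega(\by u'u)$ is $\Pi^2$ for $u=1$ and $0$ otherwise. Sum first over the last entry $y'\in y_r+\langle y_1,\dots,y_{r-1}\rangle$ of $\by u'$. This gives a factor $\sum1/(y'(y'+y))$, where $y\in\langle y_1,\dots,y_{r-1}\rangle$ vanishes exactly when the last column of $u$ is that of the identity. For $y\neq0$ the factor is $0$ by partial fractions. For $y=0$ it is $f_r^2$, by the derivative of (\ref{eq:log}). Induction on $r$ completes the proof.
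\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
We first show that $f$ satisfies the conditions defining $M(Z_{1,r},\Delta_{a,b})$ away from $z=\infty$ if and only if $J_r^a\widehat f_u\in O_r$ for all $u$. Outside the boundary this is clear from (\ref{eq:exp}). At $z=0$ the condition on $f$ is $|f|<|z|^{-a/(q-1)}$, and Lemma \ref{lem:flag} leaves two cases.

Suppose that $b_r$ vanishes. Then $L_r$ has a unit leading coefficient. So its nonzero roots are units, and they lie in $\KK$ by Hensel's lemma. The condition on $f$ becomes $|f|\leqslant1$. As $\omega$, $\Pi$ and $J_r$ are units, (\ref{eq:exp}) gives the claim.

Suppose that $\Pi$ is prime and $b_r$ is a unit. By (\ref{eq:lead}) the condition is $|J_r^af|<1$. Some root of $L_r$ is not a unit, so $|\omega(\by u)|<1$ for all $u$. This gives sufficiency. Conversely, $\Pi^2J_r^a\widehat f_u$ is a sum of traces from $\KK(\by)$ to $\KK(f_1,\dots,f_r)$ of elements of valuation at least $2$. This extension is Galois of $p$-power degree $e$, so its different exponent is at least $2e-2$. The traces therefore have valuation at least $2$, and $J_r^a\widehat f_u$ is integral.

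At $z=\infty$ put $\rho=|\varrho|=|z|^{1/(q^d-1)}$. All nonzero roots of $\mu_z$, and hence of each $\mu^{(l)}$, have absolute value $1/\rho$. So the roots of $p_l$ and their differences have absolute value $\rho$. Consider the matrix of values of the functions $\prod f_l^{\nu_l}\,\omega(\by u)$, with each function scaled to absolute value $1$. By Vandermonde's determinant and Lemma \ref{lem:orth}, it is invertible over the valuation ring. Hence $\max_\by|f(\by)|$ is the largest absolute value of a term $z^sJ_r^{-a}\prod f_l^{\nu_l}\,\omega(\by u)$ occurring in $f$. The last inequality in $\Omega_{r,a,b}$ says that this term has absolute value less than $\rho^b$. This proves 1).

For 2), take $r=d$ and define $(\Lambda_0f)(\bv)=\sum_u\widehat f_u(\by)\,\theta_m(\bv u)$. This map is $U_d$-equivariant. At $z=0$ we have $|\widehat f_u|\leqslant|J_d|^{-a}=|z|^{-a/(q-1)}$. At $z=\infty$ we have $|f|\leqslant\rho^{b-1}$, so $|\widehat f_u|\leqslant\rho^{b-1-d}$. By Lemma \ref{lem:theta}, $\Lambda_0f\in M(Y_m,\Delta_{a,b})$.

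Apply (\ref{eq:log}) with $L=T^{m-1}$ for $v_0$ and $L=\lambda T^{m-1}$ for the other $v_l$. It gives $\sum_{g\in H_1^+}g\theta_m=\pm\omega$, so $\sum g\Lambda_0=\pm1$. Since $[\Gamma:U_d]$ is prime to $p$, the map $\sum_{\gamma\in\Gamma/U_d}\gamma\Lambda_0\gamma^{-1}$ is a lifting. Inserting (\ref{eq:exp}) and replacing $(\gamma u,u^{-1}u'u)$ by $(\gamma,u)$ turns it into (\ref{eq:lift1}).
\end{proof}

\section{Liftings for arbitrary parameters}

Let $j,k$ be arbitrary again. Throughout this section $\Delta$ is admissible of level $i$, with $\deg\Delta\geqslant\delta n_i$ on $E_i$.

\begin{prop}\label{prop:general}
For every $m\geqslant i$, formulas (\ref{eq:lift2}) and (\ref{eq:lift3}) below define a lifting. The functions on $Y_i$ which enter these formulas do not depend on $m$. In particular, (\ref{eq:Phi}) gives a basis of $\LL(G_\Delta)$ on $E_m$, and (\ref{eq:dim}) holds.
\end{prop}

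We first explain how to remove simple poles. Every function on $Y_m$ is uniquely of the form $F=\sum_{l=0}^{p-1}z^lF_l^p$. Put $\mathscr CF=F_0$. On the differential $F\,dz/z$ this is the Cartier operator. For any prime element $\pi$, it sends $\sum a_l\pi^l\,d\pi/\pi$ to $\sum a_{pl}^{1/p}\pi^l\,d\pi/\pi$.

Divisor classes of degree zero on $E_i$ are torsion, and $\deg\Delta\geqslant\deg\Delta_{1,1}$. So there are $\zeta\in E_i$, with divisor supported on $B$, and $s\in\mathbb Q$ such that $\Delta\geqslant\Delta_{1,1}+s\Div(\zeta)$. For $\Delta=\Delta_{a,b}$ we take $\zeta=z$ and $s=(a-1)/(q^k-1)$.

\begin{lem}\label{lem:cartier}
Let $F$ be a function on $Y_m$ whose poles outside $B$ are simple, with residue fields contained in $\F_Q\supseteq K$. For a sufficiently large power $p^e$ of $Q$, put
\[
\mathscr RF=\mathscr C^e(\zeta^{-\nu}F),\qquad\nu=(Q-1)\lfloor sp^e/(Q-1)\rfloor .
\]
Then $F-\mathscr RF$ is regular outside $B$, and $v_P(\mathscr RF)>-v_P(\Delta)$ for all $P$ in $B$.
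\end{lem}
\begin{proof}
Outside $B$, neither $\zeta$ nor $dz/z$ has zeros or poles, and $\zeta^\nu$ takes the value $1$ at the poles of $F$. So $\mathscr RF\,dz/z$ has at most simple poles there, with the same residues as $F\,dz/z$.

For $P$ in $B$, put $o(F)=v_P(F\,dz/z)+1$. By (\ref{eq:dz}) this is $v_P(F)+v_P(\Delta_{1,1})-1$. We have $o(\mathscr RF)\geqslant(o(F)-\nu v_P(\zeta))/p^e$. As $e$ grows, the right side tends to $-sv_P(\zeta)$, which is at least the integer $v_P(\Delta_{1,1}-\Delta)$. For large $e$ we get $v_P(\mathscr RF)\geqslant1-v_P(\Delta)$.
\end{proof}

The operator $\mathscr R$ is $K$-linear and commutes with $H_i$. We also need the following result.

\begin{lem}[{\cite[Theorem 2.1(a)]{Ko}}]\label{lem:kock}
Let $H$ be a finite group of automorphisms of a connected smooth projective curve over $\overline K$, with all second ramification groups trivial. Let $G$ be a non-special $H$-invariant divisor whose coefficient at each point is $-1$ modulo the order of the first ramification group. Then $\LL(G)$ is a projective $\overline K[H]$-module.
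\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $K'=K\F_{q^k}$, which has degree $k$ over $K$. Let $\Delta'=\Delta+h\Div_\infty(z)$, where $h$ is a large integer prime to $p$. Let $g$ run through the $n\times n$ matrices over $\F_q[T]$ which are invertible modulo $T$ and have entries of degree less than $i$. Denote by $\mathcal T$ the space of families $t=(t_g)$ with $t_g\in\LL(\Delta'-\Delta_{0,j+1})$ on $Y_i\otimes K'$. The group $\Gamma$ acts on it by $(\gamma t)_{\gamma g}=\gamma t_g$. By Lemma \ref{lem:theta},
\[
(\Theta_mt)(\bv)=\sum_gt_g(T^{m-i}\bv)\,\theta_m(\bv g)
\]
defines a $\Gamma$-equivariant map $\mathcal T\to M(Y_m,\Delta')\otimes K'$, and its trace from $Y_m$ to $Y_i$ is $\pm\Theta_i$.

By the same lemma, the functions $\theta_i(\bv g)$ generate the sheaf of the divisor $\Delta_{0,j+1}-B$ at every point of $Y_i\otimes K'$. By Serre's vanishing theorem we can fix $h$, independently of $m$, so that $\Theta_i$ is onto and $\Delta'-B$ is non-special on $Y_i$.

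Proposition \ref{prop:local} and the admissibility of $\Delta$ allow us to apply Lemma \ref{lem:kock} to a geometric component of $Y_i$ and its group over $E_i\overline K$. Inducing, we find that $M(Y_i,\Delta')$ is projective over the group $H_i$ of level $i$. Hence its trace onto the $H_i^+$-invariants $M(Z_{i,d},\Delta')$ is surjective, and these invariants are projective over $\Gamma$. The composite $\mathcal T\to M(Z_{i,d},\Delta')\otimes K'$ therefore has a $\Gamma$-equivariant section $\sigma$, which does not depend on $m$. With the appropriate sign,
\begin{equation}\label{eq:lift2}
\Lambda'f=\pm k^{-1}\Tr_{K'/K}\bigl(\Theta_m\sigma f\bigr)
\end{equation}
is a lifting for $\Delta'$ with $\sum_{g\in H_i^+}g\Lambda'=1$.

For $f\in M(Z_{i,d},\Delta)$, both $f$ and $(z^h-1)f$ lie in $M(Z_{i,d},\Delta')$. Put
\begin{equation}\label{eq:lift3}
\widetilde f=\frac{\Lambda'\bigl((z^h-1)f\bigr)}{z^h-1},\qquad\Lambda f=\widetilde f-\mathscr R\bigl(\widetilde f-\Lambda'f\bigr),
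\end{equation}
with the same $Q$ and $e$ for all $f$. The function $\widetilde f$ satisfies the conditions of $M(Y_m,\Delta)$ on $B$, and has at most simple poles elsewhere. By Lemma \ref{lem:cartier}, $\Lambda f\in M(Y_m,\Delta)$. The sum over $H_i^+$ takes both $\widetilde f$ and $\Lambda'f$ to $f$, and it commutes with $\mathscr R$. So it takes $\Lambda f$ to $f$. All the maps involved are $\Gamma$-equivariant.
\end{proof}

\section{Explicit bases on the tower}

We can now state the main result. The functions $\Psi$ in it are defined in (\ref{eq:Psi}) below.

\begin{thm}\label{thm:main}
Let $G$ be an invariant divisor of $F_m$ supported on $B$, with $G\geqslant\alpha\Div_0(x)+\beta\Div_\infty(x)$ for real numbers $\alpha,\beta$. In each of the following cases there are admissible divisors $\Delta^{(c)}$, $0\leqslant c<N$, such that $\LL(G)$ has a basis consisting of the functions $x^c\Phi_{\Xi,f}$ and $x^c\Psi$ attached to $\Delta^{(c)}$ and $G_c$.
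\begin{enumerate}
\item Let $k=1$, $m\geqslant1$ and $\alpha+\beta\geqslant2N\delta$. Then we may take $\Delta^{(c)}=\Delta_{a,b}$ with $a=\lfloor(q-1)(\alpha+c)/N\rfloor$ and $b=\lfloor(q^j-1)(\beta-c)/N\rfloor$. Up to powers of $z$, the functions $f$ and the lifting are those of Proposition \ref{prop:closed}.
\item Let $j,k$ be arbitrary, $\varepsilon>0$ and $\alpha+\beta\geqslant(1+\varepsilon)N\delta$. Let $m\geqslant i$, where $i$ is a fixed level with $\deg B\leqslant\varepsilon\delta n_i$ on $E_i$. Then the liftings are those of Proposition \ref{prop:general}. Up to powers of $z$, the functions on $Y_i$ which are needed belong to a finite set depending only on $q,j,k,\varepsilon$ and $i$.
\end{enumerate}
\end{thm}

A level $i$ as in 2) exists by Corollary \ref{cor:arith}. Before the proof we construct functions with a prescribed pole at one boundary place.

Let $P$ be a boundary place of $E_m\overline K$. Put $z_P=z$ or $1/z$, whichever vanishes at $P$, and use the notation of Proposition \ref{prop:local}. The place $P$ corresponds to the orbit of a line $\ell_P$ under the group of $\KK(W)/\KK$. Let $e'$ be the order of this group, and $e''$ the order of the stabilizer of $\ell_P$.

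Choose a frame $\bv^P$ with $v_0^P\in\ell_P$, and a basis $w_1,\dots,w_j$ of $W^0$. For any frame $\bv$, let $w(\bv)$ and $w_l(\bv)$ be the images of $w$ and $w_l$ under the $A$-linear map $\bv^P\mapsto\bv$, extended $\F_{q^k}$-linearly. Let $\varrho'$ run through the conjugates of $\varrho$. Choose $\F_{Q'}$ containing the residues of all $1/(\varrho'v)$ with $0\neq v\in W$, and let $\gamma_l$ be the residue of $1/(\varrho w_l)$. Put
\[
\iota=\prod_{l=1}^j\Bigl(1-\Bigl(\frac1{\varrho'w_l(\bv)}-\gamma_l\Bigr)^{Q'-1}\Bigr),\qquad\pi=\frac1{\varrho'w(\bv)} .
\]
For an integer $o$ and positive integers $h_1,h_2$, define $\psi\in E_m\overline K$ by
\begin{equation}\label{eq:psi}
\psi(\ell)\,\frac{dz}z=\sum_{\varrho'}\ \sum_{\bv:\ v_0\in\ell}\iota^{h_2}\,z_P^{-h_1}\,\pi^{h_1e'+oe''}\,\frac{d\pi}\pi .
\end{equation}
It is regular outside $B$.

\begin{lem}\label{lem:psi}
If first $h_1$ and then $h_2$ is taken large enough, then $v_P(\psi\,dz/z)=o-1$, and $\psi$ vanishes to any prescribed order at the other zeros of $z_P$.
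\end{lem}
\begin{proof}
We always have $|\iota|\leqslant1$, and the terms with $|\iota|<1$ tend to zero as $h_2$ grows. Consider a term with $|\iota|=1$. After conjugating over $\KK$ we may assume $\varrho'=\varrho$, and then $w_l(\bv)=w_l$ for all $l$. So the map $\bv^P\mapsto\bv$ fixes $W^0$ and $1$, and $w(\bv)$ is large. If $w(\bv)$ is not of least absolute value, then $\pi$ has valuation at least $2$, and the term tends to zero as $h_1$ grows.

Otherwise $w(\bv)\in cw+\widetilde W^0$ for some $c\in\F_{q^k}^*$. We claim that the map $\bv^P\mapsto\bv$ then belongs to the local Galois group. At $z=0$ it is determined by $w(\bv)$, which leaves at most $(q^k-1)q^{jkm}=e'$ possibilities. The $e'$ elements of the Galois group are all of this kind. At $z=\infty$ it acts on $\widetilde W/\widetilde W^0$ with eigenvalues $c^{q^{jl}}$ and fixes the nonzero class of $1$. So $c=1$, and the map lies in $I$.

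The remaining terms thus come from the single local orbit of $(\bv^P,\varrho)$, and they occur only at $P$. For $\ell=\ell_P$ their sum is the trace of $z_P^{-h_1}\pi^{h_1e'+oe''}d\pi/\pi$ from $\KK(W)$ to the completion at $P$. This differential is the $o$-th power of a prime element at $P$ times a differential with a simple pole. The trace of the latter has a simple pole with the same residue. So the sum has valuation $o-1$.
\end{proof}

To return to the constant field $K$, let $\kappa_P$ be the residue field of the place of $E_m$ under $P$. Let $\psi$ be defined over a finite field $K''\supseteq\kappa_P$, and let $c'$ be its leading coefficient at $P$ with respect to a prime element from $E_m$. Then $\Tr_{K''/K}(c''\psi/c')$ has the coefficient $\Tr_{K''/\kappa_P}(c'')$ in the same degree. Let $c''$ run through elements whose traces form a $K$-basis of $\kappa_P$. Given an admissible $\Delta$ with $\deg\Delta\geqslant\delta n_i$, and a large $h_3$ prime to $p$, put
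\begin{equation}\label{eq:Psi}
\Psi=(1-\mathscr R)\,\frac{\Tr_{K''/K}(c''\psi/c')}{1-z_P^{h_3}}\ \in E_m .
\end{equation}

\begin{prop}\label{prop:extend}
Let $\Delta$ be admissible of level $i\leqslant m$ with $\deg\Delta\geqslant\delta n_i$, and let $G'\geqslant G_\Delta$ be a divisor of $E_m$ supported on $B$. Take one $P$ above each boundary place of $E_m$, all $o$ for which $-v_P(G')\leqslant v_P(\psi)<-v_P(G_\Delta)$, and all $c''$ as above. The resulting functions $\Psi$ complete any basis of $\LL(G_\Delta)$ to a basis of $\LL(G')$.
\end{prop}
\begin{proof}
Division by $1-z_P^{h_3}$ preserves the leading terms at the zeros of $z_P$. It produces zeros of high order at the poles of $z_P$, and at most simple poles outside $B$. By Lemma \ref{lem:cartier}, $\Psi$ has the prescribed leading term at its own place and satisfies the bound of $G_\Delta$ at all other places. So we obtain $\deg(G'-G_\Delta)$ elements of $\LL(G')$ which are independent modulo $\LL(G_\Delta)$. The codimension of $\LL(G_\Delta)$ in $\LL(G')$ is at most this number.
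\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $G+c\Div(x)\geqslant\Sigma_c$, where
\[
\Sigma_c=\frac{\alpha+c}N\Div_0(z)+\frac{\beta-c}N\Div_\infty(z).
\]
If $\Delta\leqslant\Sigma_c$ is admissible, then $G_\Delta\leqslant\Delta$ gives $G_\Delta\leqslant G_c$. By (\ref{eq:kummer}) and Propositions \ref{prop:basis}, \ref{prop:closed}, \ref{prop:general} and \ref{prop:extend}, it is enough to find such a $\Delta^{(c)}$ of degree at least $\delta n_i$.

In 1) we have $i=1$ and $\Delta_{a,b}\leqslant\Sigma_c$. Moreover $\deg\Delta_{a,b}>(\alpha+\beta)/N-\delta\geqslant\delta$.

In 2), decrease $\beta$ until $\alpha+\beta=(1+\varepsilon)N\delta$, and take $\Delta^{(c)}=\lfloor\Sigma_c\rfloor$ on $E_i$. Its degree is at least $(1+\varepsilon)\delta n_i-\deg B\geqslant\delta n_i$. Modulo integer multiples of $\Div(z)$ its coefficients are bounded, so only finitely many divisors occur.
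\end{proof}

\section{The codes $C(F_m,D,G)$ and $C(E_m,D,G_{a,b})$}

For $z=1$ the equations (\ref{eq:rec}) read $\Tr_n(R_i)=1$ and $z_{i+1}=1$. Hence $D$ consists of $n_m$ rational places on $E_m$, and of $Nn_m$ rational places on $F_m$.

Let $G$ be as in Theorem \ref{thm:main}, with $\deg G<Nn_m$. Evaluating the basis gives a generator matrix of $C(F_m,D,G)$. By (\ref{eq:genus}) and the Goppa bound, the rate and the relative distance of this code add up to more than $1-\delta/2$. This is the bound which results from the estimate $2/\delta$ for the limit of the tower in \cite{BBGS}. The same holds on $E_m$ for the divisors of Proposition \ref{prop:extend} of degree less than $n_m$. For the codes $C_{a,b}:=C(E_m,D,G_{a,b})$ we can say more.

\begin{prop}\label{prop:codes}
Put $\delta_{a,b}=a/(q^k-1)+b/(q^j-1)$.
\begin{enumerate}
\item We have $C_{a,b}^\perp=C_{1-a,\,q^j-b}$.
\item Suppose that $\delta_{a,b}\leqslant1$, and that $k=1$ or $\delta_{a,b}\geqslant\delta$. Then $\dim C_{a,b}$ is given by (\ref{eq:dim}) with $i=1$. Every nonzero word has weight greater than $(1-\delta_{a,b})n_m$.
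\end{enumerate}
\end{prop}
\begin{proof}
The differential $dz/(z(z-1))$ has simple poles with residue $1$ on $D$. By Corollary \ref{cor:arith}, its divisor is $G_{a,b}+G_{1-a,q^j-b}-D$. The usual description of dual codes \cite{St} gives 1). Since $\deg G_{a,b}<\delta_{a,b}n_m$, assertion 2) follows from the Goppa bound and Propositions \ref{prop:basis}, \ref{prop:closed} and \ref{prop:general}.
\end{proof}

\begin{example}
Take $(j,k)=(2,1)$, so that $F_2$ is the field of \cite{HZ}. Counting the sets $\Omega_{r,1,1}$ gives, on $E_m$,
\[
\dim\LL(G_{1,1})=1+q\binom{m-1}1_q+\frac{q(q-1)(q+2)}2\binom{m-1}2_q .
\]
For $q=2$ and $m=3,4$ this is $11$ and $43$. As a check, Corollary \ref{cor:arith} and the Riemann-Roch theorem give the dimension $\frac12\deg\lceil\Delta_{1,1}\rceil=\frac12\bigl(4^{m-1}+\lceil4^{m-1}/3\rceil\bigr)$, which takes the same values.
\end{example}

\begin{example}
In the same tower let $q=5$. The code $C_{1,6}$ over $\F_{125}$ has length $25^{m-1}$, relative distance greater than $1/2$, and dimension
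\[
1+10\binom{m-1}1_5+170\binom{m-1}2_5 .
\]
For $m=3,4$ the parameters are $[625,231,\geqslant313]$ and $[15625,5581,\geqslant7813]$. The rate tends to $17/48$. At every level, the rows of a generator matrix are the values on $D$ of the sums (\ref{eq:Phi}), with $f$ and $\Lambda$ as in Proposition \ref{prop:closed}.
\end{example}

\end{document}
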